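\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\BUC}{BUC}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Commutative Toeplitz C$^\ast$-algebras on the Fock space invariant under groups of motions, and their Gelfand theory}
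\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary group of Euclidean motions of $\C^d$, we give necessary and sufficient conditions for the Toeplitz operators with invariant symbols to commute on the Fock space. For holomorphic motions, these are a co-isotropy condition on the periods of the group and the multiplicity freeness of a compact group. In that case we also identify the commutative Toeplitz algebra with the bounded uniformly continuous functions on an explicit metric space.
\end{abstract}

\section{Introduction}

The usual way to obtain a commutative C$^\ast$-algebra of Toeplitz operators is to impose a symmetry on the symbols \cite{DOQ,Vas}. Write $\mathcal T_G$ for the C$^\ast$-algebra on the Fock space generated by the Toeplitz operators with bounded $G$-invariant symbols. Two kinds of groups are understood. For compact $G\subset U(d)$, the algebra is commutative exactly when $G$ acts multiplicity freely on the holomorphic polynomials; see \cite{Bd}, and \cite{Car} for the corresponding criterion for Gelfand pairs. Its Gelfand theory is known for radial and quasi-radial symbols \cite{EM,DO,DM2}. For closed groups of translations, Fulsche and Rodriguez Rodriguez \cite{FR}, extending \cite{EV}, proved that $\mathcal T_G$ is commutative exactly when $G$ is co-isotropic, $G^\sigma\subset G$, and they worked out the Gelfand theory. Fulsche and F\"urst \cite{FF} carried this over to locally compact abelian phase spaces. For general subgroups of $\C^d\rtimes U(d)$, Dewage and Mitkovski \cite{DM1} proved a density theorem. To our knowledge, no commutativity criterion has been available for general groups that mix rotations and translations, such as crystallographic groups or groups of screw motions.

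Here we give a criterion for every closed subgroup $G$ of $\R^{2d}\rtimes O(2d)$. Let $V$ be the real subspace at finite distance from the orbits of $G$. Let $M$ be the group generated by the linear parts of the compact connected subgroups of $G$, and $\Lambda$ the group of translations that preserve every orbit. Finally, let $\Sigma$ be the set of frequencies of the $G$-invariant exponential polynomials. Theorem~\ref{thm:main} says that $\mathcal T_G$ is commutative if and only if $\Sigma\subset\Lambda$ and the $M$-invariant polynomials on $\C^d/V$ commute under the Moyal product. For a group of translations this reduces to $G^\sigma\subset G$. If $M\subset U(d)$, as is the case for all holomorphic groups and all discrete groups, the criterion takes a geometric form (Theorem~\ref{thm:unitary}). With $N=V\cap V^\sigma$, it reads
\[
\Lambda^\sigma\cap V\subset\Lambda,\qquad\text{and}\qquad M_x\text{ acts multiplicity freely on }V^\sigma/N\text{ for every }x\in N.
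\]

The method of \cite{FR} rests on the shift invariance of the algebra, which is lost once $G$ contains rotations. We use instead a Bieberbach type theorem to reduce the question to exponential polynomials, where it can be decided by comparing leading terms. The reduction is modelled on the description of Gelfand pairs by invariant differential operators, and conditions on stabilizers are familiar from the same theory \cite{Car,Vin}.

Section 2 contains this reduction. In Section 3 we prove the criterion and apply it to discrete groups, to weighted Fock spaces and to affine symplectic groups. Section 4 gives the Gelfand theory of every commutative $\mathcal T_G$ with $G\subset\C^d\rtimes U(d)$. The structure theorem is proved in the appendix. Two things are not done: we do not list the non-unitary groups $M$ that satisfy the criterion, and we do not treat the Gelfand theory for non-holomorphic motions.

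\section{Spectral synthesis for groups of motions}

\subsection{A brief recap of Quantum Harmonic Analysis}
We keep the conventions of \cite{FR}. Let $X=\C^d$, $\sigma(z,w)=2\im(z\cdot\overline w)$ and $e_\xi(z)=e^{i\sigma(\xi,z)}$. The real inner product on $X$ is written $(z,w)$. For $S\subset X$ put
\[
S^\sigma=\{z\in X:~\sigma(z,S)\subset2\pi\Z\}.
\]
Then $S^{\sigma\sigma}$ is the closed subgroup generated by $S$. If $S$ is a real subspace, $S^\sigma$ is its symplectic complement.

The Fock space $F^2=F^2(X)$ consists of the entire functions in $L^2(X,\mu)$, where $d\mu=\pi^{-d}e^{-|z|^2}dz$. Let $P$ be the orthogonal projection onto it and $T_fh=P(fh)$. We write $k_z(w)=e^{w\cdot\overline z-|z|^2/2}$ and $W_zh(w)=k_z(w)h(w-z)$. Then
\begin{equation}\label{eq:weyl}
W_\xi W_\eta=e^{-\frac i2\sigma(\xi,\eta)}W_{\xi+\eta},\qquad T_{e_\xi}=e^{-|\xi|^2/2}W_{-\xi}.
\end{equation}
The Berezin transform $\widetilde A(z)=\langle Ak_z,k_z\rangle$ determines $A$. Put $\alpha_z(A)=W_zAW_{-z}$ and $\psi\ast A=\int\psi(z)\alpha_z(A)\,dz$. With $\phi_t(z)=(\pi t)^{-d}e^{-|z|^2/t}$ we have $\widetilde{T_f}=\phi_1\ast f$, $\phi_1\ast A=T_{\widetilde A}$ and $\psi\ast T_f=T_{\psi\ast f}$. The C$^\ast$-algebra $\mathcal C_1$ of all $A$ for which $z\mapsto\alpha_z(A)$ is norm continuous contains every $T_f$, $f\in L^\infty(X)$; see \cite{Wer,Ful}. We call $A$ \emph{Lipschitz} if $\|\alpha_z(A)-A\|\le c|z|$ for some $c$ and all $z$.

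A \emph{motion} is a map $g=(a,u)\colon z\mapsto uz+a$ with $a\in X$ and linear part $u\in O(2d)$. For a group $G$ of motions let
\[
\mathcal T_G=C^\ast(\{T_f:~f\in L^\infty(X)^G\}).
\]
This does not change if $G$ is replaced by its closure, so \emph{groups of motions are always assumed closed}. Their orbits are then closed as well.

If $g$ is holomorphic, that is $u\in U(d)$, let $\alpha_g$ be conjugation by $W_aR_u$, where $R_uh=h\circ u^{-1}$. It acts on symbols and on Berezin transforms by composition with $g^{-1}$. For a group of holomorphic motions, $\mathcal A_G$ denotes the algebra of bounded operators fixed by all $\alpha_g$, $g\in G$. The next result is essentially due to Dewage and Mitkovski \cite{DM1}.

\begin{proposition}\label{prop:DM}
Let $G\subset X\rtimes U(d)$. Then $\mathcal T_G=\mathcal A_G\cap\mathcal C_1$. The Lipschitz elements of $\mathcal T_G$ are norm dense in $\mathcal T_G$ and weak$^\ast$ dense in $\mathcal A_G$.
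\end{proposition}
\begin{proof}
Clearly $\mathcal T_G\subset\mathcal A_G\cap\mathcal C_1$. Take an approximate unit $(\theta_n)$ of radial Schwartz functions with compactly supported Fourier transforms. Write $\theta_n=\psi_n\ast\phi_1$ with radial Schwartz functions $\psi_n$. For $A\in\mathcal A_G$, the operator $\theta_n\ast A=T_{\psi_n\ast\widetilde A}$ is Lipschitz and has a $G$-invariant symbol. It tends to $A$ weak$^\ast$, and in norm if $A\in\mathcal C_1$.
\end{proof}

\subsection{Groups of motions}
Let $G$ be a group of motions and $K$ the closure of its group of linear parts. Let $K^0$ be the identity component of $K$, and $G_1$ the subgroup of $G$ with linear parts in $K^0$. It is normal and of finite index. The following variant of Bieberbach's theorem is proved in the appendix.

\begin{theorem}\label{thm:structure}
After conjugating $G$ by a translation, there are $K$-invariant real subspaces $V_1\subset V\subset X$ such that:
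\begin{enumerate}[(1)]
\item $G\subset V\rtimes K$;
\item $G$ contains the translations by $V_1$, and $K^0$ acts trivially on $V/V_1$;
\item $G_1$ is normal in $\widetilde G=V\rtimes K^0$, and $\widetilde G/G_1$ is a torus.
\end{enumerate}
\end{theorem}

Such a conjugation replaces $\mathcal T_G$ by a unitarily equivalent algebra, and we assume it has been made. By (1) and (3), $V$ is the unique subspace at finite Hausdorff distance from the orbits. Let $M$ be the identity component of $G\cap K$. The homomorphism $G_1\to V/V_1$, $(a,u)\mapsto a+V_1$, is trivial on compact subgroups. So by (2), $M$ contains the linear parts of every compact connected subgroup of $G$, in agreement with the introduction. The group of \emph{periods} of $G$ is
\[
\Lambda=\{v\in X:~z+v\in Gz\text{ for every }z\in X\}.
\]
It is a closed $K$-invariant subgroup with $G\cap X\subset\Lambda\subset V$. Since orbits are closed, it consists of the translations that fix every bounded continuous $G$-invariant function.

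\subsection{Invariant exponential polynomials}
Polynomials are complex valued polynomials in $z$ and $\overline z$, unless they are called holomorphic. Those which are constant along $V$ form the algebra $\C[X/V]$. Let $\mathcal E$ be the algebra of finite sums $f=\sum_\xi e_\xi p_\xi$ with polynomials $p_\xi$. We call $p_\xi$ the \emph{amplitude} of $f$ at $\xi$, and $\xi$ a \emph{frequency} of $f$ if $p_\xi\neq0$. Let $\mathcal P_\xi$ be the space of amplitudes at $\xi$ of the $G$-invariant elements $f\in\mathcal E^G$, and put
\[
\Sigma=\{\xi\in X:~\mathcal P_\xi\neq\{0\}\}.
\]
For $u\in K$ we have $e_\xi\circ u=e_{u'\xi}$ with an orthogonal map $u'$. Let $\Xi$ be the subspace of those $\xi$ for which $e_\xi$ is $K^0$-invariant. The maps $u'$ restrict to a finite orthogonal group $\Phi$ on $\Xi$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(1)]
\item $\Sigma\subset\Xi$, and $\mathcal P_\xi\subset\C[X/V]^M$ for every $\xi$.
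\item Every $p\in\mathcal P_\xi$ is the amplitude at $\xi$ of some $f\in\mathcal E^G$ whose frequencies lie in $\Phi\xi$.
\item For every character $\chi$ of $\widetilde G/G_1$ there is $\xi\in\Xi$ with $\chi=e_\xi$ on $V$. If $p\in\C[X/V]$ satisfies $p\circ u=\chi(u)p$ for $u\in K^0$, then $e_\xi p\in\mathcal E^{G_1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Composition with $(a,u)\in G$ turns a term of frequency $\xi$ into a term of frequency $u'\xi$. So the finite set of frequencies of $f\in\mathcal E^G$ is $K$-invariant, and hence lies in $\Xi$. The sum of the terms of $f$ over one $\Phi$-orbit is again $G$-invariant, which gives (2). Each single term $e_\xi p$ is $G_1$-invariant. Thus $p$ is $M$-invariant and $|p|$ is $G_1$-invariant. As $\widetilde G/G_1$ is compact, $p$ is bounded on each $z+V$, hence constant there. This proves (1).

In (3), $\chi$ is trivial on $V_1$. So $\chi(v)=e^{i(y,v)}$ on $V$ for some $y\in V\cap V_1^\perp$, and $K^0$ fixes $y$. Choose $\xi$ with $e_\xi=e^{i(y,\cdot)}$. Then $(e_\xi p)\circ g=\chi(g)e_\xi p$ for all $g\in\widetilde G$.
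\end{proof}

The next statement takes the place of the spectral synthesis theorem used in \cite{FR}.

\begin{proposition}\label{prop:synthesis}
The spaces $\mathcal E^G$ and $L^\infty(X)^G$ have the same closure in $L^2(X,e^{-|z|^2/2}dz)$. Moreover, $\Lambda=V\cap\Sigma^\sigma$.
\end{proposition}
\begin{proof}
Any $f\in\mathcal E^G$ is the limit of its truncations $f1_{\{|f|\le n\}}$. Conversely, any $f\in L^\infty(X)^G$ is the limit of $\phi_t\ast f$ as $t\to0$. So it suffices to approximate a bounded uniformly continuous $G$-invariant function $f$. We do this in the stronger norm
\[
\|h\|_\ast^2=\sup_{v\in V}\int_{V^\perp}|h(v+y)|^2e^{-|y|^2/2}\,dy,
\]
which is invariant under $V\rtimes K$.

Since $f$ is constant along $V_1$, the map $g\mapsto f\circ g$ is $\|\cdot\|_\ast$-continuous on the torus $\widetilde G/G_1$. By Fej\'er's theorem, $f$ is a limit of finite sums of bounded continuous functions $h$ with $h\circ g=\chi(g)h$, for characters $\chi$ of this torus. With $\xi$ from Lemma~\ref{lem:basic}(3), such a function is $h=e_\xi h_0$, where $h_0$ is constant along $V$. Approximate $h_0$ by polynomials in $L^2(V^\perp,e^{-|y|^2/2}dy)$, and average these over $K^0$ against $\overline\chi$. This shows that $h$, and so $f$, is a $\|\cdot\|_\ast$-limit of elements of $\mathcal E^{G_1}$. Averaging over $G/G_1$ gives approximants in $\mathcal E^G$.

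It follows that $v\in V$ is a period if and only if translation by $v$ fixes all of $\mathcal E^G$. By Lemma~\ref{lem:basic}(1), this means that $e_\xi(v)=1$ for all $\xi\in\Sigma$.
\end{proof}

Recall the Moyal product
\[
(f\star h)(z)=\exp\Big(\tfrac12\big(\overline\partial_z\cdot\partial_w-\partial_z\cdot\overline\partial_w\big)\Big)f(z)h(w)\Big|_{w=z}.
\]
It is invariant under linear symplectic changes of coordinates. For polynomials the series is finite, and $p\star q-pq$ has degree at most $\deg p+\deg q-2$. On $\mathcal E$ it converges, and inserting $\partial e_\xi=-\overline\xi e_\xi$ and $\overline\partial e_\xi=\xi e_\xi$ gives
\begin{equation}\label{eq:moyal}
(e_\xi p)\star(e_\eta q)=e^{-\frac i2\sigma(\xi,\eta)}\,e_{\xi+\eta}\,\big(p(\cdot-\tfrac\eta2)\star q(\cdot+\tfrac\xi2)\big).
\end{equation}
Put $[f,h]=f\star h-h\star f$. We call a set of functions \emph{$\star$-commutative} if this bracket vanishes on it. The set need not be closed under $\star$.

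\begin{proposition}\label{prop:reduction}
$\mathcal T_G$ is commutative if and only if $\mathcal E^G$ is $\star$-commutative.
\end{proposition}
\begin{proof}
For $w\in X$, the bilinear form
\[
c_w(f,h)=\langle P(hk_w),\overline fk_w\rangle-\langle P(fk_w),\overline hk_w\rangle
\]
is continuous on $L^2(X,e^{-|z|^2/2}dz)$. For bounded $f,h$ it is the Berezin transform of $T_fT_h-T_hT_f$ at $w$. By Proposition~\ref{prop:synthesis}, $\mathcal T_G$ is therefore commutative if and only if every $c_w$ vanishes on $\mathcal E^G$.

Write $f^\sharp=\phi_{1/2}\ast f$. This map multiplies $e_\xi$ by $e^{-|\xi|^2/2}$, is bijective on $\mathcal E$ and commutes with motions. So it is bijective on $\mathcal E^G$. By \eqref{eq:weyl}, the identity $c_w(f,h)=[f^\sharp,h^\sharp]^\sharp(w)$ holds for $f=e_\xi$ and $h=e_\eta$. Differentiating with respect to $\xi$ and $\eta$ extends it to all $f,h\in\mathcal E$. The claim follows.
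\end{proof}

\section{Toeplitz algebras invariant under groups of motions}

In a product of two invariant exponential polynomials, several pairs of frequencies may contribute to the same term. We first find a large set of frequencies for which this does not happen.

\begin{lemma}\label{lem:cone}
There is a set $\Sigma_+\subset\Sigma$ with the following properties.
\begin{enumerate}[(1)]
\item If $\xi,\eta\in\Sigma_+$ and $\varphi,\psi\in\Phi$ satisfy $\varphi\xi+\psi\eta=\xi+\eta$, then $\varphi\xi=\xi$ and $\psi\eta=\eta$.
\item $\mathcal R=\sum_{\xi\in\Sigma_+}\mathcal P_\xi$ is a unital algebra under the pointwise product.
\item $\Sigma\subset\Sigma_+-\Sigma_+$, and every $\mathcal P_\xi$ lies in the field of fractions of $\mathcal R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta,\xi\in\Sigma$ and $0\neq r\in\mathcal P_\zeta$. We multiply invariant functions chosen as in Lemma~\ref{lem:basic}(2). Since $\Phi$ is orthogonal, $n\zeta$ is a sum of $n$ vectors from $\Phi\zeta$ in only one way. Hence $r^n\in\mathcal P_{n\zeta}$. Since $\Phi$ is finite, for large $n$ the equation $n\varphi\zeta+\psi\xi=n\zeta+\xi$ forces $\varphi\zeta=\zeta$ and $\psi\xi=\xi$. Hence
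\begin{equation}\label{eq:shift}
r^n\mathcal P_\xi\subset\mathcal P_{n\zeta+\xi}\qquad\text{for large }n.
\end{equation}
In particular $n\zeta+\xi\in\Sigma$, and its stabilizer in $\Phi$ is $\Phi_\zeta\cap\Phi_\xi$.

Now choose $\zeta\in\Sigma$ with a stabilizer of minimal order. By the above, $\Phi_\zeta$ fixes $\Sigma$ pointwise. The set
\[
C=\{\xi\in\Xi:~(\xi,\zeta)>(\varphi\xi,\zeta)\text{ for all }\varphi\in\Phi\setminus\Phi_\zeta\}
\]
is an open convex cone containing $\zeta$. Put $\Sigma_+=\{0\}\cup(\Sigma\cap C)$. Each $\xi\in\Sigma_+$ is the unique maximizer of $(\cdot,\zeta)$ on $\Phi\xi$, which proves (1). By (1), $\mathcal P_\xi\mathcal P_\eta\subset\mathcal P_{\xi+\eta}$ for $\xi,\eta\in\Sigma_+$, and (2) follows. Finally, $n\zeta$ and $n\zeta+\xi$ lie in $C$ for large $n$, so \eqref{eq:shift} gives (3).
\end{proof}

\begin{lemma}\label{lem:algebraic}
Every element of $\C[X/V]^M$ is algebraic over $\mathcal R$.
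\end{lemma}
\begin{proof}
The group $M$ is normal and of finite index in $M_1=G\cap K^0$. So $\C[X/V]^M$ is integral over $\C[X/V]^{M_1}$. The group $K^0/M_1$ is a closed subgroup of the torus $\widetilde G/G_1$. Hence $\C[X/V]^{M_1}$ is spanned by polynomials $p$ that transform under $K^0$ by a character of $K^0/M_1$, and each such character extends to the torus. By Lemma~\ref{lem:basic}(3), $h=e_\xi p\in\mathcal E^{G_1}$ for some $\xi$.

The function $h$ is a root of $\prod_g(t-h\circ g)$, where $g$ runs through representatives of $G/G_1$. Thus $h^m+\sum_{j=1}^mf_jh^{m-j}=0$ with $f_j\in\mathcal E^G$. Taking amplitudes at $m\xi$ gives
\[
p^m+\sum_{j=1}^mq_jp^{m-j}=0,\qquad q_j\in\mathcal P_{j\xi}.
\]
Lemma~\ref{lem:cone}(3) completes the proof.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $\mathcal R$ be any $\star$-commutative unital algebra of polynomials, under the pointwise product. Then the set of polynomials algebraic over $\mathcal R$ is $\star$-commutative.
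\end{lemma}
\begin{proof}
We show that a linear differential operator $L$ with polynomial coefficients which annihilates $\mathcal R$ also annihilates every polynomial $p$ algebraic over $\mathcal R$. Take a nontrivial relation $\sum_{j=0}^mr_jp^j=0$ of minimal degree, with $r_j\in\mathcal R$. Then $\sum_jjr_jp^{j-1}$ is a nonzero polynomial. Near a point $z$ where it does not vanish, the implicit function theorem gives $p=F(r_0,\dots,r_m)$ with $F$ holomorphic. Replacing $F$ by a Taylor polynomial yields an element of $\mathcal R$ that agrees with $p$ at $z$ to any prescribed order. So $Lp(z)=0$ on a dense set, and $Lp=0$.

Apply this first to $L=[r,\cdot\,]$ with $r\in\mathcal R$, and then to $L=[\,\cdot,p]$ with $p$ algebraic over $\mathcal R$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a closed group of Euclidean motions of $\C^d$. Then $\mathcal T_G$ is commutative if and only if
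\begin{enumerate}[(i)]
\item $\Sigma\subset\Lambda$, and
\item $\C[X/V]^M$ is $\star$-commutative.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:synthesis}, condition (i) is equivalent to
\begin{equation}\label{eq:i}
\Sigma\subset V\quad\text{and}\quad\sigma(\Sigma,\Sigma)\subset2\pi\Z.
\end{equation}
For $\xi,\eta\in V$ and $p,q\in\C[X/V]$, formula \eqref{eq:moyal} gives
\begin{equation}\label{eq:comm}
[e_\xi p,e_\eta q]=e^{-\frac i2\sigma(\xi,\eta)}e_{\xi+\eta}\big(p\star q-e^{i\sigma(\xi,\eta)}q\star p\big).
\end{equation}
If (i) and (ii) hold, then $\mathcal E^G$ is $\star$-commutative by \eqref{eq:comm} and Lemma~\ref{lem:basic}(1). So $\mathcal T_G$ is commutative by Proposition~\ref{prop:reduction}.

Conversely, suppose that $\mathcal E^G$ is $\star$-commutative. The quadratic form $q=\dist(\cdot,V)^2$ belongs to $\mathcal E^G$. Let $f\in\mathcal E^G$ have amplitude $p\neq0$ at $\xi$. By \eqref{eq:moyal}, the amplitude of $[f,q]$ at $\xi$ is
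\[
p\star q(\cdot+\tfrac\xi2)-q(\cdot-\tfrac\xi2)\star p=p\,\partial_\xi q+(\text{terms of degree at most }\deg p).
\]
Here $\partial_\xi q$ is the real directional derivative, which is a linear form. It must vanish, and this means that $\xi\in V$. Hence $\Sigma\subset V$.

Next let $\xi,\eta\in\Sigma_+$, $0\neq p\in\mathcal P_\xi$ and $0\ne q\in\mathcal P_\eta$. Choose invariant functions for $p$ and $q$ as in Lemma~\ref{lem:basic}(2). By Lemma~\ref{lem:cone}(1), the term of frequency $\xi+\eta$ in their bracket is \eqref{eq:comm}. Therefore
\[
p\star q=e^{i\sigma(\xi,\eta)}q\star p.
\]
The terms of highest degree give $\sigma(\xi,\eta)\in2\pi\Z$, and then $[p,q]=0$. Since $\Sigma\subset\Sigma_+-\Sigma_+$, we obtain \eqref{eq:i}. We have also shown that $\mathcal R$ is $\star$-commutative, so (ii) follows from Lemmas~\ref{lem:algebraic} and~\ref{lem:closure}.
\end{proof}

For a group of translations, $\Sigma=G^\sigma$ and $\Lambda=G$, so (i) is the condition of \cite{FR}. It forces $V^\sigma\subset V$, and then (ii) is automatic.

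Suppose now that $M\subset U(d)$. Put $N=V\cap V^\sigma$ and choose an $M$-invariant complement $Y$ of $N$ in $V^\sigma$. Then $Y\cong V^\sigma/N$ is symplectic, and we equip it with an $M$-invariant complex structure compatible with $\sigma$. A compact subgroup of $U(Y)$ acts \emph{multiplicity freely} if no irreducible representation occurs twice in the holomorphic polynomials on $Y$. We write $M_x$ for the stabilizer of $x\in N$.

\begin{theorem}\label{thm:unitary}
Let $G$ be a closed group of motions with $M\subset U(d)$. Then $\mathcal T_G$ is commutative if and only if
\begin{enumerate}[(A)]
\item $\Lambda^\sigma\cap V\subset\Lambda$, and
\item $M_x$ acts multiplicity freely on $Y$ for every $x\in N$.
\end{enumerate}
If $G\subset X\rtimes U(d)$, this is also equivalent to the commutativity of $\mathcal A_G$.
\end{theorem}
\begin{proof}
We first show that (ii) is equivalent to (B). Put $X'=Y^\sigma$. Then $V\subset X'$ and $X/V=X'/V\oplus Y$. The space $X'/V$ is dual to $N$ under $\sigma$, so we may identify it $M$-equivariantly with $N$. Its coordinates $\sigma(n,\cdot)$, $n\in N$, Poisson commute with all of $\C[X/V]$. Hence on $\C[X/V]$ the Moyal product differentiates only in the variable $y\in Y$:
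\[
(p\star q)(x,\cdot)=p(x,\cdot)\star q(x,\cdot).
\]

The restriction $\C[X/V]^M\to\C[Y]^{M_x}$, $p\mapsto p(x,\cdot)$, is onto. Indeed, for $q\in\C[Y]^{M_x}$ the function $(ux,y)\mapsto q(u^{-1}y)$ on $Mx\times Y$ is a polynomial in $y$ whose coefficients are $M$-finite functions on $Mx$. These coefficients are restrictions of polynomials, because polynomials are dense in $C(Mx)$ and the isotypic components of $C(Mx)$ are finite dimensional. Extending and averaging over $M$ gives a preimage of $q$. Thus (ii) holds if and only if every $\C[Y]^{M_x}$ is $\star$-commutative.

Weyl quantization identifies $(\C[Y]^{M_x},\star)$ with the algebra of $M_x$-invariant holomorphic differential operators with polynomial coefficients. This algebra is commutative exactly when the action is multiplicity free, cf.\ \cite{HU}. One direction is Schur's lemma. For the other, every linear map on the holomorphic polynomials of degree at most $n$ is the restriction of a differential operator. If the map is equivariant, averaging makes that operator invariant. So (ii) and (B) are equivalent.

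By Proposition~\ref{prop:synthesis}, $\Lambda^\sigma$ is the closed subgroup generated by $V^\sigma$ and $\Sigma$. Assume (i). Then $\Sigma\subset V$, and so $N\subset V\cap\Sigma^\sigma=\Lambda$. The closed subgroup $\Lambda\oplus Y$ contains $V^\sigma$ and $\Sigma$, hence $\Lambda^\sigma$. Intersecting with $V$ gives (A).

Conversely, assume (A) and (B). Then $N\subset\Lambda^\sigma\cap V\subset\Lambda$, so $\Sigma\subset\Lambda^\sigma\subset N^\sigma=V\oplus Y$. The vectors of $\Sigma$ are fixed by $M$, while (B) excludes nonzero fixed vectors in $Y$. Hence $\Sigma\subset\Lambda^\sigma\cap V\subset\Lambda$, which is (i). The last assertion follows from Proposition~\ref{prop:DM}.
\end{proof}

By Lemma~\ref{lem:closure}, a compact subgroup of $U(Y)$ acts multiplicity freely if and only if its identity component does. Condition (B) can therefore be checked against the classification in \cite{Kac,BR,Lea}. It suffices to do so for one $x$ of principal orbit type.

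\begin{corollary}\label{cor:discrete}
Let $G$ be a discrete group of Euclidean motions. Then $\mathcal T_G$ is commutative if and only if the translation subgroup $G\cap X$ is co-isotropic.
\end{corollary}
\begin{proof}
If $v\in\Lambda$, then $X$ is the union of the countably many affine subspaces $\{z:gz=z+v\}$, $g\in G$. One of them equals $X$, so $\Lambda=G\cap X$. The group $M$ is trivial, so (B) says that $Y=0$, that is, $V^\sigma=N$. Together with (A) this gives $N\subset\Lambda$ and $\Lambda^\sigma\subset N^\sigma=V$, hence $\Lambda^\sigma\subset\Lambda$. For the converse, note that $\mathcal T_G\subset\mathcal T_{G\cap X}$.
\end{proof}

For $d=1$, this says that a discrete group works exactly when it is a wallpaper group whose lattice has covolume $\pi/n$ with $n\in\mathbb N$. Rotations, reflections and glide reflections never help.

\begin{corollary}\label{cor:weights}
Let $G$ be a closed group of motions, and let $F_t^2$ be the Fock space with weight $e^{-|z|^2/t}$. The set of all $t>0$ for which the Toeplitz operators on $F^2_t$ with $G$-invariant symbols commute is empty, or equal to $t_0\mathbb N$ for some $t_0>0$, or equal to $(0,\infty)$.
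\end{corollary}
\begin{proof}
The dilation that identifies $F_t^2$ with $F^2$ leaves $V$ and $M$ unchanged and replaces $\Sigma$ by $\sqrt t\,\Sigma$. By \eqref{eq:i}, the only condition that depends on $t$ is $t\sigma(\Sigma,\Sigma)\subset2\pi\Z$. It defines a closed subgroup of $\R$.
\end{proof}

\begin{example}\label{ex:u2}
Let $U(2)$ act on $\C^3\oplus\C^2$, through $SO(3)$ on the first summand and in the standard way on the second. For $G=\R^3\rtimes U(2)$ we have $V=N=\Lambda=\R^3$ and $Y=\C^2$. Every $M_x$ contains a maximal torus of $U(2)$, so $\mathcal T_G$ is commutative. For $G=\R^3\rtimes SU(2)$ it is not, although $SU(2)$ itself acts multiplicity freely on $\C^2$.
\end{example}

\begin{example}
On $\C\oplus\C^2\oplus\C^2$, consider the motions
\[
z\mapsto(z_1+s,\,e^{is}u_2z_2,\,e^{i\sqrt2s}u_3z_3),\qquad s\in\R,~u_2,u_3\in SU(2).
\]
This group contains no nontrivial translation. Still $\Lambda=V=\R$, and $\mathcal T_G$ is commutative. So $\Lambda$ cannot be replaced by $G\cap X$ in (A).
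\end{example}

\begin{example}
Let $r_\theta\in SO(2)\subset U(2)$ be the rotation by $\theta$, and let $\lambda>0$. On $\C^2\oplus\C^2\oplus\C$, consider the connected group of motions
\[
z\mapsto(r_{\lambda s}z_1+a_1,\,r_{\lambda s'}z_2+a_2,\,z_3+s+is'),\qquad a_1,a_2\in\R^2,~s,s'\in\R.
\]
Here $Y=0$ and $\Lambda=\R^4\oplus\frac{2\pi}\lambda(\Z+i\Z)$. So $\mathcal T_G$ is commutative if and only if $\lambda^2\in4\pi\mathbb N$. Thus the second alternative of Corollary~\ref{cor:weights} occurs even for connected groups.
\end{example}

For compact connected subgroups of $U(d)$, multiplicity freeness is known to be equivalent to Poisson commutativity of the invariant polynomials, see \cite{GS,HW,BJLR}. One might therefore hope to replace (ii) by Poisson commutativity in general. This is false.

\begin{example}
Let $X$ be the space of complex $3\times3$ matrices $Z$. Viewed as the space of real $6\times3$ matrices, it carries an action of $G=SO(6)\times SO(3)$. Here $V=0$, $M=G$ and $\Sigma=\{0\}$. The invariant polynomials are generated by the functions $\tr S^j$, where $S=\re(Z^\ast Z)$. For real symmetric $b$ put $h_b(Z)=\tr(ZbZ^\ast)$. The Poisson bracket of $h_b$ and $h_{b'}$ vanishes if $bb'=b'b$. At any point, $\tr S^j$ has the same differential as $h_b$ with $b=jS^{j-1}$. So the invariant polynomials Poisson commute.

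Nevertheless, $\mathcal T_G$ is not commutative. For $b\ge0$ and $a=(1+b)^{-1}$, the Toeplitz operator with symbol $e^{-h_b}$ sends $h(Z)$ to $(\det a)^3h(Za)$. Its average under conjugation of $b$ by $SO(3)$ belongs to $\mathcal T_G$. Suppose these averages commute. Apply them to holomorphic polynomials and evaluate at $Z=1$. This shows that $cc'$ and $c'c$ have the same distribution, whenever $c,c'$ are independent random $SO(3)$-conjugates of real symmetric matrices $0<a,a'\le1$. By continuity we may take $a=1-ee^T$ with $e=(1,1,1)^T/\sqrt3$. Let $a'$ be diagonal with distinct entries.

Comparing supports, we get $aa'=c'c$ for some conjugates $c$ of $a$ and $c'$ of $a'$. Comparing kernels, $c$ is the orthogonal projection with kernel $\R a'^{-1}e$. The matrix
\[
cc'c=c\,aa'c=ca'c-(ce)(ca'e)^T
\]
is symmetric, so $ce$ and $ca'e$ are linearly dependent. Then so are $a'^{-1}e$, $e$ and $a'e$. This is impossible, because the corresponding Vandermonde determinant is nonzero.
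\end{example}

Finally, the whole affine symplectic group acts on $\mathcal C_1$. For $S\in\operatorname{Sp}(X,\sigma)$ there is a unitary $U_S$, unique up to a phase, with $U_SW_zU_S^\ast=W_{Sz}$. Let $\alpha_{(a,S)}$ be conjugation by $W_aU_S$, and define $\mathcal A_G$ as before. Dewage and Mitkovski \cite{DM1} point out this larger group. It produces no further subalgebras of $\mathcal C_1$, so Theorem~\ref{thm:unitary} and Section 4 cover it as well.

\begin{proposition}
For every subgroup $G\subset X\rtimes\operatorname{Sp}(X,\sigma)$ there are $S_0\in\operatorname{Sp}(X,\sigma)$ and a closed subgroup $G'\subset X\rtimes U(d)$ with $U_{S_0}(\mathcal A_G\cap\mathcal C_1)U_{S_0}^\ast=\mathcal T_{G'}$.
\end{proposition}
\begin{proof}
Put $\mathcal B=\mathcal A_G\cap\mathcal C_1$. Let $E$ be the largest real subspace whose translations fix $\mathcal B$ pointwise. It is invariant under the linear parts $S$ of $G$, and
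\[
\|\alpha_{Sz}(A)-A\|=\|\alpha_z(A)-A\|,\qquad A\in\mathcal B.
\]
Suppose the linear parts are unbounded on $X/E$. Then there are $S_n$ and $z_n\to0$ such that $S_nz_n+E$ tends to a nonzero class $v+E$. It follows that all translations by $\R v$ fix $\mathcal B$, a contradiction. So the linear parts are bounded on $X/E$, and by duality on $E^\sigma$. Let $C$ be the compact closure of their restrictions to $E^\sigma$.

Choose a $C$-invariant splitting $E^\sigma=E_0\oplus E_1$ with $E_0=E\cap E^\sigma$, and an isotropic subspace $E_0'\subset E_1^\sigma$ dual to $E_0$. Let $C$ act contragrediently on $E_0'$ and trivially on $(E^\sigma+E_0')^\sigma$. This embeds $C$ as a compact subgroup of $\operatorname{Sp}(X,\sigma)$. For $g=(a,S)\in G$ let $\hat g=(a,\hat S)$, where $\hat S$ is this extension of $S|_{E^\sigma}$.

The maps $\alpha_g$ and $\alpha_{\hat g}$ agree on the operators $W_\xi$, $\xi\in E^\sigma$. By \cite[Section 3]{FR}, these span a weak$^\ast$ dense subspace of $\mathcal A_E$. Hence $\mathcal B=\mathcal A_{\hat G}\cap\mathcal C_1$, where $\hat G$ is the closed group generated by $E$ and all $\hat g$. Choose $S_0$ with $S_0CS_0^{-1}\subset U(d)$, put $G'=S_0\hat GS_0^{-1}$, and apply Proposition~\ref{prop:DM}.
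\end{proof}

\section{Gelfand theory}
Throughout this section, $G\subset X\rtimes U(d)$ is closed and $\mathcal T_G$ is commutative.

\subsection{The model space}
The closure of $G\Lambda$ has the same orbits as $G$, so we may assume that $\Lambda\subset G$. Choose $Y$ to be $K$-invariant and put $X'=Y^\sigma$. Both spaces have $K$-invariant compatible complex structures. So there is a symplectic map $S$ with $SKS^{-1}\subset U(d)$ for which $SX'$ and $SY$ are orthogonal complex subspaces. By Proposition~\ref{prop:DM}, $U_S\mathcal T_GU_S^\ast=\mathcal T_{SGS^{-1}}$. We may therefore assume that $X=X'\oplus Y$ is an orthogonal complex splitting. Then $F^2=F^2(X')\otimes F^2(Y)$. For $g\in X'\rtimes K$, let $R_g$ be the unitary on $F^2(Y)$ induced by its linear part.

Put $\Delta=\Lambda^\sigma\cap V$. By (A) we have $N\subset\Delta\subset\Lambda$. In particular $\Lambda^\sigma\cap X'\subset N^\sigma\cap X'=V$, so $\Delta$ is the annihilator of $\Lambda$ in $X'$. By \cite[Section 3]{FR}, the $\Lambda$-invariant operators on $F^2(X')$ form the commutative von Neumann algebra generated by the $W_\xi$, $\xi\in\Delta$. Let
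\[
B=\{\beta\colon\Delta\to\mathbb T\text{ continuous}:~\beta(\xi)\beta(\eta)=e^{-\frac i2\sigma(\xi,\eta)}\beta(\xi+\eta)\}.
\]
The group $X'\rtimes K$ acts on $B$ by $((a,u)\beta)(\xi)=e^{i\sigma(a,\xi)}\beta(u^{-1}\xi)$. The translations act transitively with stabilizer $\Lambda$. Thus $B$ is a flat manifold isometric to $X'/\Lambda$, and $G/\Lambda$ acts on it properly by isometries.

The joint spectral measure of the $W_\xi$, $\xi\in\Delta$, lives on $B$. Its null sets are translation invariant, so they are the Haar null sets. Consequently
\[
\mathcal A_\Lambda\cong L^\infty\big(B,\mathcal L(F^2(Y))\big),\qquad W_\xi\mapsto(\beta\mapsto\beta(\xi)I);
\]
compare the operator valued theorem in \cite{FF}. For $g\in X'\rtimes K$ and $y\in Y$,
\[
\alpha_g(A)(g\beta)=R_gA(\beta)R_g^\ast,\qquad\alpha_y(A)(\beta)=\alpha_y(A(\beta)).
\]
Mollifying along $X'$ shows that every $A\in\mathcal A_\Lambda\cap\mathcal C_1$ is given by a unique norm continuous field, with $\|A\|=\sup_\beta\|A(\beta)\|$. It belongs to $\mathcal T_G$ if and only if
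\begin{equation}\label{eq:equivariant}
A(g\beta)=R_gA(\beta)R_g^\ast\qquad\text{for all }g\in G,~\beta\in B.
\end{equation}

\begin{lemma}\label{lem:stabilizer}
For every $\beta\in B$, the stabilizer $G_\beta$ acts on $Y$ as a compact group, and multiplicity freely.
\end{lemma}
\begin{proof}
The group $G_\beta/\Lambda$ is compact because the action is proper. There is $x\in N$ with $\beta(n)=e^{i(x,n)}$ for $n\in N$. By (B) it suffices to show that $M_x\subset G_\beta$.

Let $u\in M_x$, $\xi\in\Delta$ and $n=u^{-1}\xi-\xi\in V$. For $v\in V$ we have $uv-v\in V_1$. The subspace $V_1$ lies in $\Lambda$, so $\sigma(n,v)=\sigma(\xi,uv-v)=0$. Hence $n\in N$, and
\[
(u\beta)(\xi)=\beta(\xi)\beta(n)=\beta(\xi)e^{i(ux-x,\xi)}=\beta(\xi).\qedhere
\]
\end{proof}

Let $\Pi_\beta$ be the set of projections onto the irreducible $G_\beta$-subspaces of $F^2(Y)$. They are mutually orthogonal, and each range consists of homogeneous holomorphic polynomials. Put
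\[
\Omega=\{(\beta,p):~\beta\in B,~p\in\Pi_\beta\}.
\]
By \eqref{eq:equivariant} and Lemma~\ref{lem:stabilizer}, every $A\in\mathcal T_G$ has the form
\begin{equation}\label{eq:gamma}
A(\beta)=\sum_{p\in\Pi_\beta}\gamma_A(\beta,p)\,p,
\end{equation}
and $A\mapsto\gamma_A$ is an isometric $\ast$-homomorphism into $\ell^\infty(\Omega)$. It remains to find its range.

\subsection{The general case}
For $y\in Y$ let $L_y=z\cdot\overline y-y\cdot\partial$ be the generator of $s\mapsto W_{sy}$ on $F^2(Y)$. Let $\delta$ be the largest pseudometric on $\Omega$ such that, for all $g\in G$, $y\in Y$ and all points of $\Omega$,
\begin{align}
\delta\big((\beta,p),(g\beta,R_gpR_g^\ast)\big)&=0,\label{eq:d1}\\
\|p'p\|\;\delta\big((\beta,p),(\beta',p')\big)&\le\dist(\beta,\beta'),\label{eq:d2}\\
\|p'L_yp\|\;\delta\big((\beta,p),(\beta,p')\big)&\le|y|.\label{eq:d3}
\end{align}
It is finite. Indeed, \eqref{eq:d3} links every point to the projection onto the constants in its fibre, and \eqref{eq:d2} links these projections to each other. The idea of reading off a metric from a Lipschitz seminorm comes from noncommutative geometry \cite{Rie}. In the radial case, smooth operators were used for the Gelfand theory in \cite{DM2}.

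\begin{theorem}\label{thm:gelfand}
The map $A\mapsto\gamma_A$ is an isomorphism of $\mathcal T_G$ onto $\BUC(\Omega,\delta)$. It maps the Lipschitz operators onto the bounded Lipschitz functions. In particular, the Gelfand spectrum of $\mathcal T_G$ is the Samuel compactification of the metric space associated with $(\Omega,\delta)$.
\end{theorem}

The proof relies on the fact that the relevant block matrices are sparse. Let $\mathfrak u$ be the span of the operators $1$, $z_j$, $\partial_j$ and $z_j\partial_l$ on the holomorphic polynomials on $Y$. Put $C=(\dim\mathfrak u)^2$.

\begin{lemma}\label{lem:sparse}
Let $\beta\in B$, let $D=\sum_{p\in\Pi_\beta}\gamma(p)p$ be bounded, and let $L\in\mathfrak u$. Then, on holomorphic polynomials,
\[
\|LD-DL\|\le C\sup_{p,p'}|\gamma(p)-\gamma(p')|\,\|p'Lp\|.
\]
\end{lemma}
\begin{proof}
The space $\mathfrak u$ is stable under adjoints and under conjugation by $U(Y)$. So $\mathfrak u\ran p$ is a $G_\beta$-invariant space of dimension at most $\dim\mathfrak u\cdot\rank p$. By multiplicity freeness, it contains $\ran p'$ whenever $p'\mathfrak up\neq0$. In that case also $p\mathfrak up'\ne0$, and so $\rank p'\ge\rank p/\dim\mathfrak u$. Hence there are at most $C$ such $p'$ for each $p$. The block matrix of $LD-DL$ has the entries $(\gamma(p)-\gamma(p'))p'Lp$, and at most $C$ of them are nonzero in each row and column. Now apply Schur's test.
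\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gelfand}]
Lipschitz operators are dense in $\mathcal T_G$, and bounded Lipschitz functions are dense in $\BUC(\Omega,\delta)$. So it suffices to prove the second assertion.

Let $A\in\mathcal T_G$ satisfy $\|\alpha_z(A)-A\|\le|z|$. Then $\|A(\beta)-A(\beta')\|\le\dist(\beta,\beta')$. Differentiating along $Y$ gives $\|p'(L_yA(\beta)-A(\beta)L_y)p\|\le|y|$. Moreover,
\[
p'\big(A(\beta)-A(\beta')\big)p=\big(\gamma_A(\beta,p)-\gamma_A(\beta',p')\big)p'p\qquad(p\in\Pi_\beta,~p'\in\Pi_{\beta'}).
\]
Together with \eqref{eq:equivariant}, this shows that the pseudometric $|\gamma_A(\omega)-\gamma_A(\omega')|$ satisfies \eqref{eq:d1}--\eqref{eq:d3}. It is therefore at most $\delta$.

Conversely, let $\gamma$ be bounded and $1$-Lipschitz, and define $A(\beta)$ by \eqref{eq:gamma}. This field satisfies \eqref{eq:equivariant}, by \eqref{eq:d1}. By \eqref{eq:d3} and Lemma~\ref{lem:sparse}, its commutator with $L_y$ has norm at most $C|y|$ on holomorphic polynomials. These form a core for $L_y$, so
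\begin{equation}\label{eq:lipY}
\|\alpha_y(A(\beta))-A(\beta)\|\le C|y|.
\end{equation}

It remains to control the dependence on $\beta$. Let $Z$ be in the Lie algebra of $G/\Lambda$, let $Z\beta$ be the corresponding tangent vector at $\beta$, and put $g_s=\exp(sZ)$. The generator $L$ of $s\mapsto R_{g_s}$ lies in $\mathfrak u$. For $p\neq p'$ in $\Pi_\beta$, \eqref{eq:d1} and \eqref{eq:d2} give
\[
|\gamma(\beta,p)-\gamma(\beta,p')|\,\|p'R_{g_s}p\|\le\dist(\beta,g_s\beta)\le|s|\,|Z\beta|.
\]
Divide by $|s|$ and let $s\to0$. Lemma~\ref{lem:sparse} then gives $\|LA(\beta)-A(\beta)L\|\le C|Z\beta|$, and hence
\begin{equation}\label{eq:orbit}
\|R_{g_1}A(\beta)R_{g_1}^\ast-A(\beta)\|\le C|Z\beta|.
\end{equation}

By the slice theorem, every $\beta'$ close enough to $\beta$ can be written as $\beta'=\exp(Z)\beta''$, where $G_{\beta''}\subset G_\beta$ and both $|Z\beta|$ and $\dist(\beta,\beta'')$ are at most $2\dist(\beta,\beta')$. Each $p''\in\Pi_{\beta''}$ lies below some $p\in\Pi_\beta$, and then $\|p''p\|=1$. So \eqref{eq:d2} gives $\|A(\beta'')-A(\beta)\|\le\dist(\beta,\beta'')$. Combining this with \eqref{eq:equivariant} and \eqref{eq:orbit}, we obtain
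\[
\|A(\beta')-A(\beta)\|\le(2C+2)\dist(\beta,\beta').
\]
This holds for every $\beta$ and all $\beta'$ near $\beta$. Since $B$ is a geodesic space, it holds for all pairs. With \eqref{eq:lipY}, the field defines a Lipschitz operator $A\in\mathcal A_G$. Thus $A\in\mathcal T_G$ and $\gamma_A=\gamma$.
\end{proof}

\subsection{Special cases}
If $Y=0$, then $\Omega=B$ and $\delta$ is the distance between orbits. Hence
\[
\mathcal T_G\cong\BUC(B/G).
\]
This covers all the discrete holomorphic groups of Corollary~\ref{cor:discrete}. For a co-isotropic group of translations it gives $\mathcal T_G\cong\BUC(X/G)$, as in \cite{FR,FF}.

If $G\subset U(d)$ is compact, then $B$ is a point and $\Omega$ is the set of irreducible constituents of $F^2$. Join $p$ and $p'$ by an edge of length $(\max_{|y|=1}\|p'L_yp\|)^{-1}$ whenever this is finite. Then $\delta$ is the path metric of this graph. This gives the Gelfand theory for every multiplicity free linear action. For $G=U(d)$, the edge between the degrees $j-1$ and $j$ has length $j^{-1/2}$, so $\delta(j,j')$ is comparable to $|\sqrt j-\sqrt{j'}|$. Products of unitary groups are treated in the same way, and we recover the results of \cite{EM,DO}.

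In Example~\ref{ex:u2} we have $B=\R^3$. The stabilizer acts on $Y$ as a maximal torus for $\beta\neq0$, and as $U(2)$ for $\beta=0$. So $\Omega/G$ consists of half-lines indexed by $(n_1,n_2)\in\mathbb N_0^2$. Those with the same value of $n_1+n_2$ share their endpoint.

\appendix
\section{The structure of closed groups of motions}
Results like Theorem~\ref{thm:structure} are classical for discrete groups, and we claim no novelty for the general case. We derive it from Auslander's theorem \cite[Theorem 8.24]{Rag}:

\emph{Let $R$ be a closed connected solvable normal subgroup of a Lie group $L$, and let $H\subset L$ be a closed subgroup with solvable identity component. Then the closure of the image of $H$ in $L/R$ has solvable identity component.}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Let $E$ be the identity component of $G\cap X$. It is a $K$-invariant subspace. Put $\overline X=X/E$ and $H=G_1/E$. Then $H$ is a closed subgroup of $\overline X\rtimes K^0$ whose linear parts are dense in $K^0$. Its translation subgroup is discrete and $K^0$-invariant. It is therefore contained in the space $\overline X_0$ of $K^0$-fixed vectors.

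In particular, the Lie algebra of $H$ embeds into that of $K^0$. So the commutator subgroup $S$ of the identity component of $H$ is compact, connected and semisimple, and it is normal in $H$. After a translation we may assume that $S$ fixes the origin, so that $S\subset K^0$. Normality then shows that $S$ is normal in $K^0$ and that $H\subset\overline X^S\rtimes K^0$, where $\overline X^S$ is the fixed space of $S$. The closed subgroup $H/S$ of $\overline X^S\rtimes(K^0/S)$ has abelian identity component. By Auslander's theorem, $K^0/S$ is solvable, hence a torus.

A commutator in $H/S$ is thus represented by a translation in $H$, which lies in $\overline X_0$. The $\overline X_0$-component of the translation part is a homomorphism on $H$, so it vanishes on commutators. Hence $H/S$ is abelian.

The torus $K^0/S$ has no nonzero fixed vector in $\overline X^S/\overline X_0$. By density, some element of $H/S$ has a linear part without the eigenvalue $1$ on this space. That element has a unique fixed point there, which is then fixed by all of $H/S$. After a further translation by a vector of $\overline X^S$, we obtain
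\[
E\rtimes S\subset G_1\subset(E+X_0)\rtimes K^0,
\]
where $X_0$ is the fixed space of $K^0$ in $X$.

Put $V_1=E\cap X_0^\perp$. Let $V_0$ be the span of the $X_0$-components of the translation parts of $G_1$, and put $V=V_0\oplus V_1$. Then $G_1\subset\widetilde G=V\rtimes K^0$, and (2) holds. The group $G_1$ contains the kernel $V_1\rtimes S$ of the natural homomorphism of $\widetilde G$ onto the abelian group $V_0\times K^0/S$. Its image is a closed subgroup whose projection to $V_0$ spans $V_0$, so it is cocompact. This proves (3).

Since $G_1$ has finite index in $G$, the orbits of $G$ are at finite Hausdorff distance from $V$. Therefore $V$ is $K$-invariant. The $G$-orbit of the origin in $X/V$ is finite and consists of $K^0$-fixed vectors. Its barycentre is fixed by $G$ and has a representative in $X_0$. Conjugation by the corresponding translation leaves $G_1$ unchanged and gives (1).
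\end{proof}

\end{document}
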